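\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\ty}{{\mathsf t}}
\newcommand{\op}{{\rm op}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Endpoint regularity and Lipschitz coefficients]{Stochastic evolution equations in UMD spaces:\\ endpoint regularity and Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
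We study the equation
\[dU(t)=(AU(t)+F(t,U(t)))\,dt+B(t,U(t))\,dW_H(t),\qquad U(0)=u_0,\]
for the generator $A$ of an analytic semigroup $S$ on a UMD space $E$. For Lipschitz $F$ and $L^2_\g$-Lipschitz $B$, van Neerven, Veraar and Weis showed that $U-Su_0$ is $\lambda$-H\"older continuous in the fractional domain space $E_\delta$ if $\lambda+\delta<\frac12$. Under the same assumptions we reach the line $\lambda+\delta=\frac12$, with Besov--Orlicz regularity and the optimal modulus of continuity $h^\lambda\sqrt{\log(1/h)}$. The proof rests on Gaussian tail estimates for stochastic integrals in arbitrary UMD spaces. We also determine when ordinary Lipschitz continuity of $B$ suffices. In particular, It\^o's existence and uniqueness theorem holds in $E$ if and only if $\sum_n 1/(n\ty_n^2)=\infty$, where $\ty_n$ is the type $2$ constant of $E$ for $n$ vectors.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

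This paper is concerned with optimal regularity and well-posedness for the semilinear problem
\begin{equation}\label{SCP}\tag{SCP}
\left\{\begin{aligned}
dU(t)&=(AU(t)+F(t,U(t)))\,dt+B(t,U(t))\,dW_H(t),\qquad t\in[0,1],\\
U(0)&=u_0.
\end{aligned}\right.
\end{equation}
Throughout, $E$ is a UMD space, $A$ generates an analytic $C_0$-semigroup $S$ on $E$, and $W_H$ is a cylindrical Brownian motion over a separable Hilbert space $H$. The fractional domain and extrapolation spaces of $A$ are denoted by $E_a$. Other bounded time intervals are covered by rescaling. A \emph{mild solution} is a strongly measurable adapted process such that, for each $t$, almost surely
\[U(t)=S(t)u_0+\int_0^tS(t-s)F(s,U(s))\,ds+\int_0^tS(t-s)B(s,U(s))\,dW_H(s).\]

The Hilbert space theory of \eqref{SCP} is presented in \cite{DPZ}, and Brze\'zniak \cite{Brz} extended it to spaces of martingale type $2$. General UMD spaces, among them $L^q$ for $1<q<2$, were treated by van Neerven, Veraar and Weis \cite{NVW08}. Their main theorem \cite[Theorem 1.1]{NVW08} gives a unique solution such that $U-Su_0$ has paths in $C^\lambda([0,1];E_\delta)$ whenever $\lambda+\delta<\frac12$. It requires $B$ to be $L^2_\g$-Lipschitz, a randomized strengthening of the Lipschitz condition which we recall in Section \ref{sec:I}. We answer two questions left by this theorem: what happens when $\lambda+\delta=\frac12$, and whether the strengthened Lipschitz condition is needed.

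The model for the first question is Brownian motion. Let $\psi(x)=e^{x^2}-1$. By a theorem of Ciesielski \cite{Cie}, Brownian paths belong to the Besov--Orlicz space $B^{1/2}_{\psi,\infty}$; see \cite{HV,Mies} for the vector-valued case. This implies both L\'evy's modulus of continuity and membership of $B^{1/2}_{p,\infty}$ for all $p<\infty$. Ondrej\'at and Veraar \cite{OV} proved the same regularity for stochastic integrals and parabolic stochastic convolutions in $2$-smooth spaces, and posed the extension to UMD spaces as an open problem. Sharp moduli of continuity in $2$-smooth spaces are also obtained in \cite{CW}. Maximal regularity theory \cite{NVW12,NVW15} reaches the line $\lambda+\delta=\frac12$ in Sobolev-type scales, under functional calculus assumptions on $A$, but does not give the endpoint modulus of continuity.

Our first result needs no assumptions beyond those of \cite{NVW08}.

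\begin{theorem}\label{thm:A}
Let $0\le\eta<\frac12$ and assume that:
\begin{itemize}
\item[(i)] $F:[0,1]\times E_\eta\to E$ is Lipschitz and of linear growth in the second variable, uniformly in the first;
\item[(ii)] $B:[0,1]\times E_\eta\to\mathcal L(H,E)$ is $L^2_\g$-Lipschitz and of linear growth;
\item[(iii)] $u_0:\Omega\to E_\eta$ is strongly $\F_0$-measurable.
\end{itemize}
Let $U$ be the solution of \eqref{SCP} and put $Z=U-Su_0$. Then:
\begin{enumerate}
\item {\rm(Space-time endpoint)} If $\lambda>0$, $\delta\ge0$ and $\lambda+\delta=\frac12$, then almost surely $Z\in B^\lambda_{\psi,\infty}(0,1;E_\delta)$. In particular, almost surely
\[\sup_{0\le s<t\le1}\frac{\|Z(t)-Z(s)\|_{E_\delta}}{(t-s)^\lambda\sqrt{\log(e/(t-s))}}<\infty.\]
\item {\rm(Spatial endpoint)} Almost surely $\sup_{0<h\le1}h^{1/2}\|AS(h)Z\|_{L^\psi(0,1;E)}<\infty$.
\item {\rm(Moments)} For $0<p<\infty$, the $p$-th moments of the norms in {\rm(1)} and {\rm(2)} are at most $C(1+\E\|u_0\|^p_{E_\eta})$.
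\end{enumerate}
\end{theorem}

The modulus in (1) is optimal for every $\delta$ (Example \ref{ex:sharp}). Part (2) is the substitute for (1) at $\lambda=0$: it places $Z$ in the real interpolation space $(L^\psi(0,1;E),L^\psi(0,1;E_1))_{1/2,\infty}$.

Two ingredients of the $2$-smooth theory have to be replaced. The first is Seidler's inequality \cite{Sei}, which bounds the $L^p$-norm of a stochastic integral with a constant of order $\sqrt p$. For the $\g$-radonifying norm in UMD spaces the order $p$ was obtained in \cite{CV}, and the order $\sqrt p$ was left open in \cite[Section 4]{VW}. We prove it by a change of measure, which reduces Gaussian tail bounds to the known estimate for $p=2$. The second ingredient is boundedness of the integrand, which without type $2$ does not even imply stochastic integrability. We use instead the Morrey-type norm
\begin{equation}\label{eq:K}
K(\Phi):=\sup_I|I|^{-1/2}\|\Phi\|_{\g(L^2(I;H),E)},
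\end{equation}
where $I$ runs over all bounded intervals, and show that $K(B(\cdot,U))$ is finite.

We turn to the second question. Without type $2$, Lipschitz maps need not be $L^2_\g$-Lipschitz (see \cite{NV} and \cite[Section 5]{NVW08}). This obstructs the contraction argument, but does not decide whether the equation is well posed. The answer depends on how fast type $2$ fails. Let $\ty_n=\ty_n(E)$ be the least constant such that
\[\Big(\E\Big\|\sum_{j=1}^n\e_jx_j\Big\|^2\Big)^{1/2}\le\ty_n\Big(\sum_{j=1}^n\|x_j\|^2\Big)^{1/2},\qquad x_1,\dots,x_n\in E,\]
where the $\e_j$ are independent random signs. Consider the condition
\begin{equation}\label{O}\tag{O$_\eta$}
\sum_{n\ge1}\frac1{n\,\ty_n^{2/(1-2\eta)}}=\infty.
\end{equation}

\begin{theorem}\label{thm:B}
Let $0\le\eta<\frac12$.
\begin{enumerate}
\item {\rm(Existence and uniqueness)} Suppose that $E$ satisfies \eqref{O}. Assume {\rm(i)} and {\rm(iii)}, and let $B:[0,1]\times E_\eta\to\g(H,E)$ satisfy, for some $\vartheta>0$,
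\[\|B(t,x)-B(s,y)\|_{\g(H,E)}\le C(|t-s|^\vartheta+\|x-y\|_{E_\eta}).\]
Then \eqref{SCP} has exactly one mild solution for which $U-Su_0$ has paths in $C^\nu([0,1];E_\eta)$ for some $\nu>0$. It satisfies all conclusions of Theorem \ref{thm:A}.
\item {\rm(Non-existence)} Suppose that $E$ fails \eqref{O}, and let $X=\ell^q(E)$ with $1<q<\infty$. Then there are an analytic generator $A$ on $X$ and a bounded Lipschitz map $B:[0,1]\times X_\eta\to X$ such that \eqref{SCP}, with $H=\R$, $F=0$ and $u_0=0$, has no mild solution on any interval $[0,T]$ or any stochastic basis. If $\eta=0$ one can take $A=0$.
\end{enumerate}
\end{theorem}

Since $\ty_n(\ell^2(E))=\ty_n(E)$, condition \eqref{O} is the weakest possible condition on the type constants. Taking $E=L^q(0,1)$ with $1<q<2$ in (2), we see that \cite[Theorem 1.1]{NVW08} becomes false in $L^q$ if $B$ is merely Lipschitz. For $\eta>0$ our counterexample needs the space $\ell^q(E)$. For equations with $A=0$ we obtain a characterization in $E$ itself.

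\begin{corollary}\label{cor:Ito}
For a UMD space $E$ the following are equivalent:
\begin{enumerate}
\item for all $H$, all Lipschitz maps $F:E\to E$ and $B:E\to\g(H,E)$, and all $u_0\in E$, the equation $dU=F(U)\,dt+B(U)\,dW_H$, $U(0)=u_0$, has exactly one continuous adapted solution;
\item $\sum_{n\ge1}1/(n\ty_n^2)=\infty$.
\end{enumerate}
\end{corollary}

There are UMD spaces without type $2$ which satisfy these conditions (Example \ref{ex:log}).

The paper is arranged as follows. After the preliminaries, Section \ref{sec:tail} treats stochastic integrals and Section \ref{sec:conv} convolutions. A more general form of Theorem \ref{thm:A} is proved in Section \ref{sec:I}. The positive parts of Theorem \ref{thm:B} and Corollary \ref{cor:Ito} are proved in Section \ref{sec:II}, and the negative parts in Section \ref{sec:III}. Section \ref{sec:ex} contains examples.

The scalars are real, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Constants $C$ may change between occurrences. They never depend on $u_0$ or on the stochastic basis.

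\section{Preliminaries}

\paragraph{\bf Stochastic integration}
The filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions, and $W_H$ is a cylindrical Brownian motion with respect to it. For $\g$-radonifying operators and type we refer to \cite{HNVW}. A function $\Phi:(0,1)\to\mathcal L(H,E)$ is extended by zero and identified with the integral operator from $L^2(\R;H)$ to $E$ that it defines. We write $\|\Phi\|_\g$ for the $\g$-radonifying norm of this operator and $\|\Phi\|_\op\le\|\Phi\|_\g$ for its operator norm, and we put $\|\Phi\|_{\g(I)}=\|\one_I\Phi\|_\g$. Functions with values in $E$ correspond to $H=\R$. When the range space is $E_a$ we write $\g(I;E_a)$, and $K_{E_a}$ for the norm \eqref{eq:K}.

An \emph{integrand} is an adapted, $H$-strongly measurable process $\Phi$ on $(0,1)$ which is almost surely $\g$-radonifying in this sense. We always take progressively measurable versions. By \cite{NVW07} (see \cite[Proposition 2.4]{NVW08}), the integrands are exactly the stochastically integrable processes. The process $M_\Phi=\int_0^\cdot\Phi\,dW_H$, which we regard as constant outside $[0,1]$, is a continuous local martingale. Its maximal function $M_\Phi^*=\sup_t\|M_\Phi(t)\|$ satisfies
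\begin{equation}\label{eq:ito}
\|M_\Phi^*\|_p\le C_{p,E}\big\|\|\Phi\|_\g\big\|_p,\qquad1<p<\infty,
\end{equation}
on every stochastic basis. We put $\kappa=C_{2,E}$.

\medskip
\paragraph{\bf Besov--Orlicz spaces}
Let $m:[0,1]\to E$ be continuous with $m(0)=0$, and extend it by zero to the left. Put $D_hm(t)=m(t)-m(t-h)$. Let $\mathcal X$ be $L^\infty$ or the Orlicz space $L^\psi$, with norm $\inf\{x>0:\int\psi(\|f\|/x)\le1\}$, and define
\[[m]_{\alpha,\mathcal X(E)}=\sup_{0<h\le1}h^{-\alpha}\|D_hm\|_{\mathcal X(0,1;E)}.\]
For $\mathcal X=L^\infty$ this is the H\"older seminorm $[m]_{C^\alpha}$. For $\mathcal X=L^\psi$ it dominates the norm of $B^\alpha_{\psi,\infty}(0,1;E)$; note that $D_1m=m$ on $[0,1]$. For $0<\alpha<1$ the Garsia--Rodemich--Rumsey lemma gives (see \cite[Section 2.4]{OV})
\begin{equation}\label{eq:GRR}
\|m(t)-m(s)\|\le C_\alpha[m]_{\alpha,L^\psi(E)}\,|t-s|^\alpha\sqrt{\log(e/|t-s|)}.
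\end{equation}
The stopped path is $m^t=m(\cdot\wedge t)$, and $\osc(m;I)$ is the diameter of $m(I)$.

\medskip
\paragraph{\bf Type constants}
The sequence $(\ty_n)$ is nondecreasing, $\ty_n\le\sqrt n$, and $\ty_{mn}\le\ty_m\ty_n$. If $E$ has type $\tau$, then $\ty_n\le Cn^{1/\tau-1/2}$. Every UMD space has type $\tau$ for some $\tau>1$.

For a continuous function $\phi$ on a compact interval $J\subseteq[0,1]$, let $\langle\phi\rangle_\nu$ be the least constant such that
\[\Big(\frac1n\sum_{i=1}^n\osc(\phi;I_i)^2\Big)^{1/2}\le\langle\phi\rangle_\nu\,n^{-\nu}\]
whenever a subinterval of $J$ is divided into $n$ equal parts $I_1,\dots,I_n$. This quantity increases with $\nu$, and
\begin{equation}\label{eq:osc}
\langle\phi\rangle_\nu\le[\phi]_{C^\nu},\qquad\langle S(\cdot)x\rangle_{1/2}\le C\|x\|.
\end{equation}
The second bound holds because analyticity gives $\osc(S(\cdot)x;I_i)\le C\|x\|/i$. The next lemma is a quantitative variant of the Besov embedding of \cite{KNVW}.

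\begin{lemma}\label{lem:type}
If $\phi:J\to\g(H,E)$ is continuous, then for all integers $k\ge0$,
\[K(\one_J\phi)\le\ty_{2^k}\|\phi\|_\infty+\langle\phi\rangle_\nu\sum_{j\ge k}\ty_{2^j}2^{-j\nu}.\]
\end{lemma}

\begin{proof}
For disjoint intervals $I_1,\dots,I_n$ and $R_i\in\g(H,E)$, the Gaussian sum defining the $\g$-norm of $\sum_i\one_{I_i}R_i$ splits into $n$ independent symmetric blocks. Inserting random signs gives
\[\Big\|\sum_{i=1}^n\one_{I_i}R_i\Big\|_\g\le\ty_n\Big(\sum_{i=1}^n|I_i|\,\|R_i\|^2_{\g(H,E)}\Big)^{1/2}.\]
Fix $I\subseteq J$, divide it into $2^j$ equal parts, and let $\phi_j$ be the step function formed with the values of $\phi$ at their left endpoints. Then
\[\|\phi_k\|_{\g(I)}\le\ty_{2^k}|I|^{1/2}\|\phi\|_\infty,\qquad\|\phi_{j+1}-\phi_j\|_{\g(I)}\le\ty_{2^j}|I|^{1/2}2^{-j\nu}\langle\phi\rangle_\nu.\]
Sum over $j\ge k$. Since $\phi_j\to\phi$ uniformly, the limit in the $\g$-norm is $\phi$.
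\end{proof}

\section{Gaussian estimates for stochastic integrals}\label{sec:tail}

The following proposition is the key step. Its proof uses the bound of a Girsanov drift by relative entropy, which goes back to F\"ollmer \cite{Fol}. The same bound underlies the variational formula of \cite{BD} and the concentration estimates for diffusions in \cite{DGW}. What makes it effective here is that \eqref{eq:ito} holds under the new measure with the same constant.

\begin{proposition}\label{prop:tail}
If $\Phi$ is an integrand with $\|\Phi\|_\g\le a$ and $\|\Phi\|_\op\le v$ almost surely, then
\[\P(M_\Phi^*>\kappa a+r)\le e^{-r^2/(2v^2)},\qquad r>0.\]
\end{proposition}

\begin{proof}
Let $P_n$ be finite rank orthogonal projections increasing to the identity of $H$. The integrands $\Phi P_n$ obey the same bounds and converge to $\Phi$ in $L^2(\Omega;\g)$. By \eqref{eq:ito} we may therefore assume that $W=W_H$ is a Brownian motion in $\R^d$.

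Fix $x,n>0$ and put
\[\xi=M^*_\Phi\wedge n,\qquad\Theta=e^{x\xi}/\E e^{x\xi},\qquad d\Q=\Theta\,d\P.\]
The martingale $\Theta_t=\E(\Theta|\F_t)$ is bounded and bounded away from zero. By the Kunita--Watanabe decomposition, $\langle\Theta,W\rangle=\int_0^\cdot z\,ds$ for a predictable $z\in L^2((0,1)\times\Omega;\R^d)$. Let $u_s=z_s/\Theta_{s-}$, and let $\|u\|$ denote its norm in $L^2(0,1;\R^d)$. Then $\E_\Q\|u\|^2<\infty$. By the theorems of Girsanov and L\'evy, $\widetilde W=W-\int_0^\cdot u\,ds$ is an $(\F_t)$-Brownian motion under $\Q$.

The random variable
\[\mathcal E=\exp\Big(\int_0^1u\,dW-\tfrac12\|u\|^2\Big)=\exp\Big(\int_0^1u\,d\widetilde W+\tfrac12\|u\|^2\Big)\]
satisfies $\E\mathcal E\le1$. Jensen's inequality gives $\E_\Q\log(\mathcal E/\Theta)\le\log\E\mathcal E\le0$, that is,
\[\tfrac12\E_\Q\|u\|^2\le\E_\Q\log\Theta.\]
Testing with functionals shows that $M_\Phi(t)=\int_0^t\Phi\,d\widetilde W+\int_0^t\Phi u\,ds$, and the last term has norm at most $v\|u\|$. Applying \eqref{eq:ito} under $\Q$, we find $\E_\Q\xi\le\kappa a+v\E_\Q\|u\|$. Hence
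\[\log\E e^{x\xi}=x\E_\Q\xi-\E_\Q\log\Theta\le x\kappa a+\E_\Q\big(xv\|u\|-\tfrac12\|u\|^2\big)\le x\kappa a+\tfrac12x^2v^2.\]
Let $n\to\infty$ and apply Markov's inequality with $x=r/v^2$.
\end{proof}

We pass to unbounded integrands by Burkholder's good-$\lambda$ method \cite{Bur}; compare its use for sharp constants in \cite{Hit}. Let $N$ and $G$ be lower semicontinuous, translation invariant, $[0,\infty]$-valued seminorms on $C_{\rm b}(\R;E)$ and $\g(L^2(\R;H),E)$, respectively. Assume that $N(m^t)\le N(m)$ for all $t$, and that $G(\one_I\Phi)\le G(\Phi)$ for all intervals $I$.

\begin{lemma}\label{lem:good}
Let $1\le p<\infty$. Suppose that, on every stochastic basis, $\P(N(M_\Phi)>1)\le4^{-p}$ whenever $G(\Phi)\le1$ almost surely. Then $\|N(M_\Phi)\|_p\le4\|G(\Phi)\|_p$ for all integrands $\Phi$.
\end{lemma}

\begin{proof}
Write $M=M_\Phi$. The adapted processes $N(M^t)$ and $G(\one_{(0,t)}\Phi)$ start at zero. They are nondecreasing and lower semicontinuous in $t$, hence left-continuous. For $x>0$ define the stopping times
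\[\mu=\inf\{t:N(M^t)>x\},\qquad\rho=\inf\{t:G(\one_{(0,t)}\Phi)>x\},\]
and put $\Psi=\one_{(\mu,\rho]}\Phi$. Then $N(M^\mu)\le x$, $G(\Psi)\le x$, and $\{\mu<\infty\}=\{N(M)>x\}$.

On $\{N(M)>2x,\ G(\Phi)\le x\}$ we have $M_\Psi=M-M^\mu$, and so $N(M_\Psi)>x$. If $\P(\mu<\infty)>0$, apply the hypothesis to $\Psi(\mu+\cdot)/x$, using the measure $\P(\cdot\,|\,\mu<\infty)$, the filtration $(\F_{\mu+t})$ and the Brownian motion $W_H(\mu+\cdot)-W_H(\mu)$. In either case we obtain
\[\P(N(M)>2x)\le4^{-p}\P(N(M)>x)+\P(G(\Phi)>x).\]
Let $\zeta=\frac12N(M)\wedge n$. Integration against $px^{p-1}\,dx$ over $(0,n)$ gives $\E\zeta^p\le2^{-p}\E\zeta^p+\E G(\Phi)^p$. Absorb the first term and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:BDG}
For all integrands $\Phi$ and all $1\le p<\infty$,
\[\|M_\Phi^*\|_p\le8\kappa\big\|\|\Phi\|_\g\big\|_p+16\sqrt p\,\big\|\|\Phi\|_\op\big\|_p.\]
\end{theorem}

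\begin{proof}
Take $N=\frac12\|\cdot\|_\infty$ and $G=\kappa\|\cdot\|_\g+2\sqrt p\,\|\cdot\|_\op$ in Lemma \ref{lem:good}. If $G(\Phi)\le1$, Proposition \ref{prop:tail} gives $\P(M_\Phi^*>2)\le e^{-2p}\le4^{-p}$.
\end{proof}

This settles the question of \cite{VW} mentioned in the introduction. The next theorem extends the $B^{1/2}_{\psi,\infty}$-regularity of stochastic integrals in \cite{OV} to UMD spaces. The dyadic orthogonality argument in its proof is taken from that paper.

\begin{theorem}\label{thm:BO}
For all integrands $\Phi$ and all $1\le p<\infty$,
\[\big\|[M_\Phi]_{\frac12,L^\psi(E)}\big\|_p\le C_E\sqrt p\,\|K(\Phi)\|_p.\]
If $K(\Phi)<\infty$ almost surely, then $[M_\Phi]_{\frac12,L^\psi(E)}<\infty$ almost surely.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:good} to a multiple of $K$ and to the larger seminorm
\[N(m)=\sup_{0<h\le1}h^{-1/2}\big\|t\mapsto\osc(m;[t-h,t])\big\|_{L^\psi(\R)}.\]
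Both have the properties required there. Suppose that $K(\Phi)\le1$ and write $M=M_\Phi$.

For a dyadic interval $J=[a,b]\subseteq[0,1]$ put $\xi_J=|J|^{-1/2}\osc(M;J)$. Apply Proposition \ref{prop:tail} to $(\one_J\Phi)(a+\cdot)$, conditionally on an arbitrary event in $\F_a$. This gives $\P(\xi_J>2(\kappa+r)\,|\,\F_a)\le e^{-r^2/2}$. Hence there is a $c>0$, depending only on $\kappa$, such that $X_J=\exp(c\xi_J^2)$ satisfies $\E(X_J^2|\F_a)\le4$.

Let $Y_n$ be the average of $X_J$ over the $2^n$ dyadic intervals of length $2^{-n}$. For these intervals the variables $X_J-\E(X_J|\F_a)$ are orthogonal, and $\E(X_J|\F_a)\le2$. Therefore $\|(Y_n-2)^+\|_2\le2\cdot2^{-n/2}$, and $\E\sup_{n\ge0}Y_n\le9$. Outside an event of probability at most $4^{-p}$ we thus have $\sup_nY_n\le9\cdot4^p\le2^{6p}$. There, by Jensen's inequality, the functions $g_n=\sum_{|J|=2^{-n}}\xi_J\one_J$ satisfy
\[\int_0^1\exp\big(cg_n^2/(6p)\big)\,dt\le Y_n^{1/(6p)}\le2,\]
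that is, $\|g_n\|_{L^\psi(\R)}\le\sqrt{6p/c}$. If $2^{-n-1}<h\le2^{-n}$, then for almost all $t$,
\[\osc(M;[t-h,t])\le2^{-n/2}\big(g_n(t)+g_n(t-2^{-n})\big).\]
So $N(M)\le\sqrt{48p/c}$ outside the exceptional event, and Lemma \ref{lem:good} applies with $G=\sqrt{48p/c}\,K$.

For the last assertion, stop $\Phi$ at $\inf\{t:K(\one_{(0,t)}\Phi)>n\}$ and let $n\to\infty$.
\end{proof}

Together with \eqref{eq:GRR} and Brownian scaling, the theorem shows that if $\Phi$ vanishes outside an interval of length $h$, then
\begin{equation}\label{eq:scale}
\big\|[M_\Phi]_{C^\alpha}\big\|_p\le Ch^{\frac12-\alpha}\|K(\Phi)\|_p,\qquad0<\alpha<\tfrac12.
\end{equation}

\section{Deterministic and stochastic convolutions}\label{sec:conv}

We treat both convolutions pathwise, after an integration by parts; this representation is used, for instance, in \cite{PV}. The results of this section apply equally with $E$ replaced by any $E_a$. We use the standard bounds $\|A^jS(r)\|_{\mathcal L(E,E_\delta)}\le Cr^{-j-\delta}$ for $0<r\le2$.

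For a H\"older continuous $m:[0,1]\to E$ with $m(0)=0$, and $0<h\le1$, put
\[\Gamma_hm=S(h)D_hm-\int_0^hAS(r)D_rm\,dr,\qquad\Gamma=\Gamma_1.\]
If $m=\int_0^\cdot f\,ds$ with $f$ bounded, then $\Gamma_hm(t)=\int_{t-h}^tS(t-s)f(s)\,ds$. In this case $\Gamma m=S*f$ and
\begin{equation}\label{eq:restart}
\Gamma m(t)=S(h)\Gamma m(t-h)+\Gamma_hm(t),\qquad t\le1.
\end{equation}
By mollification and dominated convergence, \eqref{eq:restart} holds for all H\"older continuous $m$.

\begin{lemma}\label{lem:det}
Let $\mathcal X$ be $L^\infty$ or $L^\psi$. Let $0<\alpha\le1$ and $\delta\ge0$ be such that $\lambda:=\alpha-\delta\in(0,1)$. Then
\[[\Gamma m]_{\lambda,\mathcal X(E_\delta)}+\sup_{0<h\le1}h^{1-\lambda}\|AS(h)\Gamma m\|_{\mathcal X(0,1;E_\delta)}\le C[m]_{\alpha,\mathcal X(E)}.\]
\end{lemma}

\begin{proof}
Let $[m]_{\alpha,\mathcal X(E)}=1$. Minkowski's inequality gives
\[\|AS(h)\Gamma m\|_{\mathcal X(0,1;E_\delta)}\le C+C\int_0^1(r+h)^{-2-\delta}r^\alpha\,dr\le Ch^{\lambda-1}\]
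and
\[\|\Gamma_hm\|_{\mathcal X(0,1;E_\delta)}\le Ch^\lambda+C\int_0^hr^{\lambda-1}\,dr\le Ch^\lambda.\]
By \eqref{eq:restart}, $D_h\Gamma m=\int_0^hAS(r)\Gamma m(\cdot-h)\,dr+\Gamma_hm$. The two bounds show that this has norm at most $Ch^\lambda$.
\end{proof}

We write $S\diamond\Phi(t)=\int_0^tS(t-s)\Phi(s)\,dW_H(s)$.

\begin{proposition}\label{prop:morrey}
Let $0<\alpha\le\frac12$, $2<p<\infty$ and $0\le\theta<\alpha-\frac1p$. Suppose that the integrand $\Phi$ satisfies $\big\|\|\Phi\|_{\g(I)}\big\|_p\le|I|^\alpha$ for all intervals $I$. Then $S\diamond\Phi(t)$ exists for every $t$, the process $\Gamma M_\Phi$ is a version of $S\diamond\Phi$, and $\|K_{E_\theta}(\Gamma M_\Phi)\|_p\le C$.
\end{proposition}

By stopping, the first two assertions also hold whenever $K(\Phi)<\infty$ almost surely.

\begin{proof}
Write $M=M_\Phi$ and fix $\theta<\theta'<\alpha-\frac1p$. By \eqref{eq:ito} and Kolmogorov's criterion, $\|[M]_{C^{\theta'}}\|_p\le C$. So $Y=\Gamma M$ is defined, and $\|\sup_t\|Y(t)\|_{E_\theta}\|_p\le C$ by Lemma \ref{lem:det}. For fixed $t$,
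\[\one_{(0,t)}S(t-\cdot)\Phi=S(1)\one_{(0,t)}\Phi-\int_0^1AS(r)\one_{(t-r,t)}\Phi\,dr,\]
and the integral converges absolutely in $L^p(\Omega;\g)$. Taking stochastic integrals gives $S\diamond\Phi(t)=Y(t)$.

\emph{Step 1: A kernel estimate.} Let $I,J$ be bounded intervals, and let $k$ be a bounded measurable function on $I\times J$ with $\|k(\cdot,s)\|_{L^2(I)}\le\varkappa$ for all $s$. We claim that
\begin{equation}\label{eq:kernel}
\Big\|t\mapsto\int_Jk(t,s)\Phi(s)\,dW_H(s)\Big\|_{L^p(\Omega;\g(I;E))}\le C\varkappa|J|^\alpha.
\end{equation}
Since $E$ has finite cotype, the operators $x\mapsto g\otimes x$ with $\|g\|_{L^2(I)}\le\varkappa$ form a $\g$-bounded family from $E$ to $\g(L^2(I),E)$, with $\g$-bound at most $C\varkappa$ \cite[Lemma 2.7]{NVW08}. Pointwise multiplication by a strongly measurable function with $\g$-bounded range increases $\g$-norms by at most the $\g$-bound \cite[Lemma 2.9]{NVW08}. Hence $s\mapsto k(\cdot,s)\otimes\Phi(s)$ has $\g$-norm at most $C\varkappa\|\Phi\|_{\g(J)}$. Now apply \eqref{eq:ito} in the UMD space $\g(L^2(I),E)$ and identify the integral by the scalar stochastic Fubini theorem. This proves \eqref{eq:kernel}.

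\emph{Step 2: One interval.} Let $I=[a,a+\ell]\subseteq[0,1]$ and $0<r\le1$. Then
\begin{equation}\label{eq:incr}
\|D_rM-D_rM(a)\|_{L^p(\Omega;\g(I;E))}\le C\ell^{1/2}(r\wedge\ell)^\alpha.
\end{equation}
For $r\ge\ell$, write the function as $(M(t)-M(a))-(M(t-r)-M(a-r))$ and apply \eqref{eq:kernel} to each term, with $\varkappa=\ell^{1/2}$ and $|J|=\ell$. For $r<\ell$, apply it to $D_rM(a)$ with $\varkappa=\ell^{1/2}$ and $|J|=r$, and to $D_rM$ with $\varkappa=r^{1/2}$ and $|J|\le2\ell$; here $r^{1/2}\ell^\alpha\le\ell^{1/2}r^\alpha$.

Insert \eqref{eq:incr} into the definition of $\Gamma$ and use $(r\wedge\ell)^\alpha\le r^{\theta'}\ell^{\alpha-\theta'}$. This gives
\[\ell^{-1/2}\|Y-Y(a)\|_{L^p(\Omega;\g(I;E_\theta))}\le C\ell^{\alpha-\theta'}.\]

\emph{Step 3: All intervals.} Since $(\alpha-\theta')p>1$, the $p$-th powers of the last bound are summable over all dyadic intervals $I$. The constant function $Y(a)$ has norm $\ell^{1/2}\|Y(a)\|_{E_\theta}$ in $\g(I;E_\theta)$. Hence the supremum of $|I|^{-1/2}\|Y\|_{\g(I;E_\theta)}$ over dyadic $I$ has $L^p$-norm at most $C$. Every subinterval of $[0,1]$ is covered by two dyadic intervals of at most twice its length, and the result follows.
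\end{proof}

\section{Stochastic evolution equations I: $L^2_\g$-Lipschitz coefficients}\label{sec:I}

We prove Theorem \ref{thm:A} in the general setting of \cite[Section 6]{NVW08}. Let $E$ have type $\tau\in[1,2]$, and let $\eta,\theta_F,\theta_B\ge0$ satisfy
\[\eta+\theta_F<\tfrac32-\tfrac1\tau,\qquad\eta+\theta_B<\tfrac12.\]
For fixed $x$ the coefficients are assumed to be adapted and strongly measurable ($H$-strongly in the case of $B$). The following bounds are uniform in $t$ and $\omega$.
\begin{itemize}
\item[(F)] $F:[0,1]\times\Omega\times E_\eta\to E_{-\theta_F}$ is Lipschitz and of linear growth in the last variable.
\item[(B)] $B:[0,1]\times\Omega\times E_\eta\to\mathcal L(H,E_{-\theta_B})$ is \emph{$L^2_\g$-Lipschitz and of linear growth}. This means that for all Borel probability measures $\mu$ on $[0,1]$,
\begin{align*}
\|B(\cdot,\phi_1)-B(\cdot,\phi_2)\|_{\g(L^2(\mu;H),E_{-\theta_B})}&\le C\|\phi_1-\phi_2\|_\mu,\\
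\|B(\cdot,\phi)\|_{\g(L^2(\mu;H),E_{-\theta_B})}&\le C(1+\|\phi\|_\mu),
\end{align*}
where $\|\phi\|_\mu=\|\phi\|_{\g(L^2(\mu),E_\eta)}+\|\phi\|_{L^2(\mu;E_\eta)}$.
\end{itemize}

Let $\eta+\theta_B+\frac1p<\alpha<\frac12$ and $u_0\in L^p(\Omega,\F_0;E_\eta)$. By \cite[Theorem 6.2]{NVW08} there is a unique continuous mild solution for which
\begin{equation}\label{eq:V}
\Big\|\sup_t\|U(t)\|_{E_\eta}\Big\|_p+\sup_t\big\|(t-\cdot)^{-\alpha}U\big\|_{L^p(\Omega;\g((0,t);E_\eta))}
\end{equation}
is finite, and this quantity is at most $CR$, where $R=1+\|u_0\|_{L^p(\Omega;E_\eta)}$. For a general strongly $\F_0$-measurable $u_0$, the solution is obtained by patching together the solutions on the sets $\Omega_k=\{k-1\le\|u_0\|_{E_\eta}<k\}$; see \cite[Theorem 7.1]{NVW08}.

\begin{theorem}[Endpoint regularity]\label{thm:gen}
Assume {\rm(F)} and {\rm(B)}. Let $\beta=\min\{\frac12-\theta_B,1-\theta_F\}$ and $0\le\delta<\beta$, and put $Z=U-Su_0$. Then
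\[\mathcal N:=[Z]_{\beta-\delta,L^\psi(E_\delta)}+\sup_{0<h\le1}h^{1-\beta}\|AS(h)Z\|_{L^\psi(0,1;E)}\]
is finite almost surely, and $\E\mathcal N^p\le C(1+\E\|u_0\|_{E_\eta}^p)$ for all $0<p<\infty$.
\end{theorem}

\begin{proof}
First let $p$, $\alpha$, $u_0$ and $R$ be as in \eqref{eq:V}. Put $f=F(\cdot,U)$ and $\Phi=B(\cdot,U)$.

\emph{Step 1: The norm $K$ of the integrand.} Taking for $\mu$ the normalized Lebesgue measure on an interval $I$ in (B), we get
\begin{equation}\label{eq:growth}
\|\Phi\|_{\g(I;E_{-\theta_B})}\le C|I|^{1/2}\big(1+\sup_t\|U(t)\|_{E_\eta}\big)+C\|U\|_{\g(I;E_\eta)}.
\end{equation}
If $t$ is the right endpoint of $I$, then $\one_I\le|I|^\alpha(t-\cdot)^{-\alpha}$ on $(0,t)$. By \eqref{eq:V}, the left-hand side of \eqref{eq:growth} therefore has $L^p$-norm at most $CR|I|^\alpha$. Proposition \ref{prop:morrey}, applied in $E_{-\theta_B}$ with $\theta=\eta+\theta_B$, yields $\|K_{E_\eta}(S\diamond\Phi)\|_p\le CR$.

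Since $E_\eta$ has nontrivial type, Lemma \ref{lem:type} and \eqref{eq:osc} give $K_{E_\eta}(Su_0)\le C\|u_0\|_{E_\eta}$. Next choose $\frac1\tau-\frac12<\nu<1-\eta-\theta_F$. By Lemma \ref{lem:type}, and Lemma \ref{lem:det} applied in $E_{\eta+\nu-1}$ to the Lipschitz path $\int_0^\cdot f\,ds$,
\[K_{E_\eta}(S*f)\le C[S*f]_{C^\nu([0,1];E_\eta)}\le C\|f\|_{L^\infty(0,1;E_{-\theta_F})}.\]
Adding the three terms gives $\|K_{E_\eta}(U)\|_p\le CR$. A second use of \eqref{eq:growth} shows that $\|K_{E_{-\theta_B}}(\Phi)\|_p\le CR$.

\emph{Step 2: The endpoint.} We have $Z=\Gamma M_\Phi+\Gamma\int_0^\cdot f\,ds$. For the first term, use Theorem \ref{thm:BO} and then Lemma \ref{lem:det} in $E_{-\theta_B}$, with $\mathcal X=L^\psi$ and $\alpha=\frac12$. For the second, use Lemma \ref{lem:det} in $E_{\beta-1}$, with $\mathcal X=L^\infty$ and $\alpha=1$. In both cases take $E_\delta$ and $E$ as the target spaces. The result is $\|\mathcal N\|_p\le CR$.

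\emph{Step 3: General initial values.} Apply what has been proved, with a large exponent, under each measure $\P(\cdot\,|\,\Omega_k)$ with $\P(\Omega_k)>0$. By Jensen's inequality, $\E(\mathcal N^p\,|\,\Omega_k)\le Ck^p$ for every $0<p<\infty$, with $C$ independent of $k$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\tau=1$ and $\theta_F=\theta_B=0$ in Theorem \ref{thm:gen}, and use \eqref{eq:GRR}.
\end{proof}

\section{Stochastic evolution equations II: Lipschitz coefficients}\label{sec:II}

In this section and the next we put $\sigma=2/(1-2\eta)$. By Cauchy condensation, \eqref{O} is equivalent to $\sum_k\ty_{2^k}^{-\sigma}=\infty$.

Let the assumptions of Theorem \ref{thm:B}(1) hold. For every $\e>0$, divergence of the series gives a $k\ge1$ with $\ty_{2^k}\le2^{k\e}$. Submultiplicativity then implies
\begin{equation}\label{eq:slow}
\ty_n\le C_\e n^\e,\qquad n\ge1.
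\end{equation}

Fix $0<\nu<\min\{\vartheta,\frac12-\eta\}$ and $1\le p<\infty$. Let $\mathcal Z$ be the set of adapted processes with paths in $C^\nu([0,1];E_\eta)$ which start at zero. For $Z\in\mathcal Z$ put
\begin{gather*}
F_Z=F(\cdot,Su_0+Z),\qquad B_Z=B(\cdot,Su_0+Z),\\
|Z|_t=1+\|u_0\|_{E_\eta}+[Z]_{C^\nu([0,t];E_\eta)}.
\end{gather*}
For a pair $(f,\Phi)$ put $|(f,\Phi)|_t=\|f\|_{L^\infty(0,t;E)}+K(\one_{(0,t)}\Phi)$. By \eqref{eq:osc}, $\langle B_Z\rangle_\nu\le C|Z|_t$ on $[0,t]$. Lemma \ref{lem:type} and \eqref{eq:slow} therefore give, pathwise and for all $k\ge0$,
\begin{align}
|(F_Z,B_Z)|_t&\le C|Z|_t,\label{eq:a}\\
|(F_Z-F_{Z'},B_Z-B_{Z'})|_t&\le C\ty_{2^k}\sup_{[0,t]}\|Z-Z'\|_{E_\eta}+C2^{-k\nu/2}(|Z|_t+|Z'|_t).\label{eq:b}
\end{align}
If $f$ and $\Phi$ vanish outside an interval of length $h$, then \eqref{eq:scale} and Lemma \ref{lem:det}, with $\alpha=\eta+\nu$, give
\begin{equation}\label{eq:c}
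\Big\|\Big[\Gamma\Big(\int_0^\cdot f\,ds+M_\Phi\Big)\Big]_{C^\nu([0,1];E_\eta)}\Big\|_p\le Ch^{\frac12-\eta-\nu}\big\||(f,\Phi)|_1\big\|_p.
\end{equation}

Define $L:\mathcal Z\to\mathcal Z$ by $LZ=\Gamma(\int_0^\cdot F_Z\,ds+M_{B_Z})$. By Section \ref{sec:conv}, $Su_0+Z$ is a mild solution if and only if $Z=LZ$. In place of a contraction estimate we use the following discrete form of Osgood's argument for ordinary differential equations.

\begin{lemma}\label{lem:osgood}
For all $R,\e'>0$ there is an $\e>0$ with the following property. If $Z,Z'\in\mathcal Z$ and a stopping time $\rho\le1$ satisfy
\[\big\||Z|_\rho+|Z'|_\rho\big\|_p\le R,\qquad\Big\|\sup_{[0,\rho]}\|(Z-LZ)-(Z'-LZ')\|_{E_\eta}\Big\|_p\le\e,\]
then $\big\|\sup_{[0,\rho]}\|Z-Z'\|_{E_\eta}\big\|_p\le\e'$.
\end{lemma}

\begin{proof}
Let
\[m=\int_0^{\cdot\wedge\rho}(F_Z-F_{Z'})\,ds+\int_0^{\cdot\wedge\rho}(B_Z-B_{Z'})\,dW_H,\qquad d(t)=\Big\|\sup_{[0,t]}\|\Gamma m\|_{E_\eta}\Big\|_p.\]
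By \eqref{eq:a} and \eqref{eq:c}, $d$ is finite. Since $\Gamma m=LZ-LZ'$ on $[0,\rho]$,
\begin{equation}\label{eq:d}
\Big\|\sup_{[0,t\wedge\rho]}\|Z-Z'\|_{E_\eta}\Big\|_p\le d(t)+\e.
\end{equation}
For $a\le t\le b$, formula \eqref{eq:restart} gives $\Gamma m(t)=S(t-a)\Gamma m(a)+\Gamma(m^b-m^a)(t)$, and the last term vanishes at $t=a$. Note that $\frac12-\eta=\frac1\sigma$. From \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d} we obtain a constant $C_0\ge1$ such that, for all $k$,
\[d(b)\le C_0d(a)+C_0(b-a)^{1/\sigma}\big(\ty_{2^k}(d(b)+\e)+2^{-k\nu/2}R\big).\]
Put $h_k=(2C_0\ty_{2^k})^{-\sigma}$. If $b-a\le h_k$, it follows that
\[d(b)\le2C_0d(a)+\e+2^{-k\nu/2}R.\]
Let $\Lambda=2C_0+2$ and fix an integer $l$ with $2^{l\nu/2}\ge\Lambda$. Taking $k=lj$, we see that
\[d(a)\le R\Lambda^{-j}\ \text{ and }\ \e\le R\Lambda^{-j}\quad\Longrightarrow\quad d\big((a+h_{lj})\wedge1\big)\le R\Lambda^{-j+1}.\]
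The sequence $(h_k)$ is nonincreasing and not summable, so $\sum_jh_{lj}=\infty$. Choose $j_0$ with $2R\Lambda^{-j_0}\le\e'$, then $j_1$ with $\sum_{j_0<j\le j_1}h_{lj}\ge1$, and put $\e=R\Lambda^{-j_1}$. Starting from $d(0)=0$, use the implication for $j=j_1,j_1-1,\dots,j_0+1$. This gives $d(1)\le R\Lambda^{-j_0}$, and \eqref{eq:d} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
By conditioning on the sets $\Omega_k$ of Section \ref{sec:I} we may assume that $u_0$ is bounded.

(Uniqueness): Given two solutions, take $\nu$ so small that the corresponding processes $Z$ and $Z'$ belong to $\mathcal Z$. Let $\rho_n=\inf\{t:|Z|_t+|Z'|_t>n\}\wedge1$. By left-continuity, $|Z|_{\rho_n}+|Z'|_{\rho_n}$ is bounded. Lemma \ref{lem:osgood} shows that $Z=Z'$ on $[0,\rho_n]$, and almost surely $\rho_n=1$ for large $n$.

(Existence): We use Tonelli's delayed approximations. Define $Z_n\in\mathcal Z$, successively on intervals of length $\frac1n$, by
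\[Z_n=0\ \text{ on }[0,\tfrac1n],\qquad Z_n(t)=(LZ_n)(t-\tfrac1n)\ \text{ for }t\ge\tfrac1n.\]
By induction, \eqref{eq:a} and \eqref{eq:c} show that $y(t)=\||Z_n|_t\|_p$ is finite. On $[0,b]$ the H\"older seminorm of $Z_n$ is at most that of $LZ_n$. Splitting $F_{Z_n}$ and $B_{Z_n}$ at a time $a<b$, we obtain from the same two estimates
\[y(b)\le Cy(a)+C(b-a)^{\frac12-\eta-\nu}y(b).\]
For small $b-a$ the last term can be absorbed. Iteration gives $y(1)\le Cy(0)$, with $C$ independent of $n$.

It follows that $(LZ_n)$ is bounded in $L^p(\Omega;C^\nu([0,1];E_\eta))$, so $Z_n-LZ_n\to0$ in $L^p(\Omega;C([0,1];E_\eta))$. By Lemma \ref{lem:osgood} with $\rho=1$, the sequence $(Z_n)$ converges in the latter space to some $Z$. By Fatou's lemma, $Z\in\mathcal Z$ and $\||Z|_1\|_p\le Cy(0)$. Now use \eqref{eq:b} and \eqref{eq:c}, letting first $n\to\infty$ and then $k\to\infty$. This shows that $LZ_n\to LZ$, and hence $Z=LZ$.

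(Regularity): By \eqref{eq:a}, $\||(F_Z,B_Z)|_1\|_p\le C(1+\|u_0\|_{L^p(\Omega;E_\eta)})$. Steps 2 and 3 of the proof of Theorem \ref{thm:gen} now apply without change.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ito}, {\rm(2)}$\Rightarrow${\rm(1)}]
In view of Theorem \ref{thm:B}(1), with $A=0$ and $\eta=0$, it remains to show that every continuous solution $U$ is H\"older continuous. UMD spaces are superreflexive. By a theorem of Pisier and Xu \cite{PX} there is therefore a $q\in(2,\infty)$ such that the $q$-variation of any finite $E$-valued martingale is bounded in $L^q$ by a constant times the $L^q$-norm of its final value. By stopping and monotone convergence, continuous local martingales in $E$ have finite $q$-variation almost surely. The same is then true of $U$ and of $B(U)$.

By H\"older's inequality, $\langle B(U)\rangle_{1/q}<\infty$. Lemma \ref{lem:type} and \eqref{eq:slow} give $K(B(U))<\infty$ almost surely. By Theorem \ref{thm:BO} and \eqref{eq:GRR}, the paths of $U$ belong to $C^\nu$ for all $\nu<\frac12$.
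\end{proof}

\section{Stochastic evolution equations III: counterexamples}\label{sec:III}

Here $W$ is a real Brownian motion. The idea is that, without type $2$, the noise can amplify a small signal by a fixed factor in a short time. If \eqref{O} fails, infinitely many such steps fit into a bounded time interval. We shall use Gaussian concentration \cite{Led}: if $\xi$ is a centred Gaussian vector in $E$ with $\E\langle\xi,x^*\rangle^2\le v^2$ for all $\|x^*\|\le1$, then
\begin{equation}\label{eq:conc}
\P(\|\xi\|\le\E\|\xi\|-r)\le e^{-r^2/(2v^2)},\qquad r>0.
\end{equation}

\begin{lemma}\label{lem:tent}
There is an absolute constant $c\in(0,1]$ with the following property. For every interval $I\subseteq[0,1]$ and every $n\ge1$ there is a function $f:\R\to E$, vanishing outside $I$ and with finite-dimensional range, such that
\[\|f\|_\infty\le1,\qquad\operatorname{Lip}(f)\le4n/|I|,\qquad\E\Big\|\int f\,dW\Big\|\ge c|I|^{1/2}\ty_n.\]
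\end{lemma}

\begin{proof}
Choose at most $n$ nonzero vectors $x_j$ with $\sum_j\|x_j\|^2=1$ and $\E\|\sum_j\e_jx_j\|^2\ge\frac14\ty_n^2$. The integers $m_j=\lceil n\|x_j\|^2\rceil$ have sum at most $2n$. Divide $I$ into $2n$ equal parts and assign $m_j$ of them to the index $j$. On each of these let $f$ be $\sqrt{n/m_j}\,x_j$ times the tent function of height one, and let $f=0$ elsewhere. The first two bounds are clear. Each tent has squared $L^2$-norm $|I|/(6n)$, so $\int f\,dW$ has the law of $\sqrt{|I|/6}\sum_j\g_jx_j$ with independent standard Gaussians $\g_j$. Gaussian sums dominate Rademacher sums, and the Kahane--Khintchine inequality gives the third bound.
\end{proof}

Suppose now that $\sum_k\ty_{2^k}^{-\sigma}<\infty$. Put
\[Q=2^{1+\sigma/2},\quad\Lambda=\frac{16Q}c,\quad r_k=Q^{-k},\quad\ell_k=\Big(\frac\Lambda{\ty_{2^k}}\Big)^\sigma,\quad a_k=\sum_{j\ge k}\ell_j.\]
We consider only $k\ge k_0$, where $a_{k_0}\le1$. Let $f_k$ be given by Lemma \ref{lem:tent} for $I_k=[a_{k+1},a_k]$ and $n=2^k$. Since $\ty_{2n}\le\sqrt2\,\ty_n$, we have $\ell_k\ge2^{-k\sigma/2}$ and
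\begin{equation}\label{eq:par}
1\le\frac{\ell_k}{\ell_{k+1}}\le2^{\sigma/2},\qquad r_k\le\ell_k,\qquad r_k\operatorname{Lip}(f_k)\le4,\qquad c\ell_k^{1/2}\ty_{2^k}=16Q\ell_k^\eta.
\end{equation}

The first construction is in the spirit of Godunov's counterexample to Peano's theorem \cite{God}, and uses a variant of Kakutani's map without fixed points \cite{Kak}.

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
\emph{Step 1: The coefficients.} Write the elements of $X=\ell^q(E)$ as arrays $u=(u_{k,j})_{k\ge k_0,\,j\ge1}$ with rows $u_k$. Let $\lambda_k=\eta/\ell_k$ and $(Au)_k=-\lambda_ku_k$. This operator generates an analytic $C_0$-semigroup and vanishes if $\eta=0$. The norm of $X_\eta$ is obtained by giving row $k$ the weight $(1+\lambda_k)^\eta\ge\frac12\ell_k^{-\eta}$.

Define $\varphi:\ell^q\to\ell^q$ by
\[\varphi(y)=\Big((1-\|y\|)^+,\ \frac{y_1}{1\vee\|y\|},\ \frac{y_2}{1\vee\|y\|},\ \dots\Big).\]
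This map is $3$-Lipschitz, and $\frac12\le\|\varphi(y)\|\le1$. For every $y$ the function $\theta\mapsto\varphi(e^\theta y)$ is $3$-Lipschitz as well, because it is constant once $\|e^\theta y\|\ge1$. Put
\begin{align*}
y_k(t,u)&=r_k^{-1}e^{\lambda_{k+1}(t-a_{k+1})}(1+\lambda_{k+1})^\eta\,(\|u_{k+1,j}\|)_{j\ge1}\in\ell^q,\\
B(t,u)_k&=r_k\,\varphi(y_k(t,u))\otimes f_k(t).
\end{align*}
For $t\in I_k$ only row $k$ of $B$ can be nonzero. Its norm is at most $r_k$, and it vanishes at the endpoints of $I_k$. By \eqref{eq:par}, $\lambda_{k+1}\ell_k\le2^{\sigma/2}$, so $B$ is Lipschitz in $u\in X_\eta$ uniformly in $t$. Its Lipschitz constant in $t\in I_k$ is at most $3r_k\lambda_{k+1}+4\le3\cdot2^{\sigma/2}+4$. Thus $B$ is bounded and Lipschitz on $[0,1]\times X_\eta$.

\emph{Step 2: Amplification.} Let $\xi_k=\int_{I_k}e^{-\lambda_k(a_k-t)}f_k(t)\,dW(t)$. The exponential lies between $\frac12$ and $1$ on $I_k$, so the contraction principle gives $\E\|\xi_k\|\ge\frac12c\ell_k^{1/2}\ty_{2^k}$. By \eqref{eq:conc} with $v^2=\ell_k$,
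\[\P\big(\|\xi_k\|\le\tfrac14c\ell_k^{1/2}\ty_{2^k}\big)\le\exp(-c^2\ty_{2^k}^2/32)\le C\ty_{2^k}^{-\sigma}.\]
By the Borel--Cantelli lemma and \eqref{eq:par}, almost surely
\begin{equation}\label{eq:gain}
(1+\lambda_k)^\eta\|\xi_k\|\ge2Q\qquad\text{for all large }k.
\end{equation}

\emph{Step 3: The contradiction.} Suppose that $U$ is a mild solution on some $[0,T]$, and consider those $k>k_0$ for which $a_{k-1}\le T$. Row $k+1$ receives no noise after time $a_{k+1}$. Hence $U_{k+1}(t)=e^{-\lambda_{k+1}(t-a_{k+1})}U_{k+1}(a_{k+1})$ almost surely for each $t\in I_k$. So on $I_k$ the process $y_k(t,U(t))$ equals a single $\F_{a_{k+1}}$-measurable vector $Y_k$, whose entries are nonnegative. Row $k$ of the equation now reads $U_k(a_k)=r_k\varphi(Y_k)\otimes\xi_k$, and therefore
\[Y_{k-1}=Q^{-1}(1+\lambda_k)^\eta\|\xi_k\|\,\varphi(Y_k).\]
By \eqref{eq:gain}, almost surely $\|Y_k\|\ge1$ for all large $k$. For such $k$, the vector $Y_k$ is a multiple of the right shift of $Y_{k+1}$, and hence of the $n$-fold right shift of $Y_{k+n}$ for every $n$. This forces $Y_k=0$, a contradiction.
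\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ito}, {\rm(1)}$\Rightarrow${\rm(2)}]
Suppose that the series converges, and use the parameters above with $\eta=0$, so that $Q=4$. Define
\[B(t,x)=\sum_k(\|x\|\wedge r_k)f_k(t),\qquad\Phi(t)=\sum_kr_kf_k(t).\]
By \eqref{eq:par} these maps are Lipschitz on $\R\times E$ and $\R$, respectively. The equation $dU=B(t,U)\,dW$, $U(0)=0$, has the solution $U=0$. We construct a second one from the Gaussian process $M=M_\Phi$, which exists by Lemma \ref{lem:type}.

The vector $M(a_{k+1})$ is the sum of $r_{k+1}\int f_{k+1}\,dW$ and an independent centred vector, so $\E\|M(a_{k+1})\|\ge16r_k$. Since $\sum_{j>k}r_j^2\ell_j\le r_k^2\ell_k$, inequality \eqref{eq:conc} gives
\[\P(\|M(a_{k+1})\|<2r_k)\le e^{-1/\ell_k}\le\ell_k.\]
Condition on $M(a_{k+1})=x$, and let $x^*$ be a norming functional for $x$. On $I_k$ the martingale $\langle M(t)-x,x^*\rangle$ has variance at most $r_k^2\ell_k$. By Doob's inequality, its modulus exceeds $r_k$ somewhere on $I_k$ with probability at most $\ell_k$. Altogether $\P(\inf_{I_k}\|M\|<r_k)\le2\ell_k$, which is summable. The stopping time
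\[\rho=\inf\{t\ge0:B(t,M(t))\ne\Phi(t)\}\wedge a_{k_0}\]
is therefore almost surely positive, and $M$ is a nonzero solution on $[0,\rho]$.

On the event $\{a_{n+1}<\rho\le a_n\}\in\F_\rho$, the values of $B(t,\cdot)$ for $t\ge\rho$ lie in a fixed finite-dimensional subspace. It\^o's theorem in that subspace continues the solution to $[0,1]$. For the resulting process $U$, the function $B(\cdot,U)$ equals $\Phi$ up to time $\rho$ and is bounded with finite-dimensional range afterwards. Hence $K(B(\cdot,U))<\infty$ almost surely, and $U$ is a nonzero continuous solution.

To make the example autonomous, write $E=\R e\oplus E'$ with $E'$ a closed hyperplane. Since $\ty_n(E)\le C\ty_n(E')$, the construction can be carried out in $E'$. For the drift $F=e$ and the diffusion coefficient $te+x\mapsto B(t,x)$, both $te$ and $te+U(t)$ are solutions starting at zero.
\end{proof}

\section{Examples}\label{sec:ex}

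\begin{example}[The modulus is optimal]\label{ex:sharp}
Let $\e(h)>0$ tend to zero as $h\downarrow0$, and choose $b\in\ell^2$ with nonzero entries and $\limsup_n|b_n|/\e(1/n)=\infty$. Take $E=\ell^2$, $Ae_n=-ne_n$, $H=\R$, $F=0$, $B=b$ and $u_0=0$. Given $\F_{j/n}$, the increment of the $n$-th coordinate of $U$ over $[\frac jn,\frac{j+1}n]$ is Gaussian with variance at least $b_n^2/(4n)$. The probability that all $n$ increments have modulus at most $\frac12|b_n|\sqrt{(\log n)/n}$ is thus at most $\P(|\g_1|\le\sqrt{\log n})^n$, which is summable. Almost surely, for all large $n$,
\[\sup_{0\le t\le1-1/n}\|U(t+\tfrac1n)-U(t)\|_{E_\delta}\ge\tfrac12|b_n|\,n^{\delta-\frac12}\sqrt{\log n}.\]
So for every $0\le\delta<\frac12$, the modulus in Theorem \ref{thm:A}(1) cannot be improved by the factor $\e(t-s)$.
\end{example}

\begin{example}[Spaces without type $2$]\label{ex:log}
Let $b>0$. Define $p_j$ by $\frac1{p_j}=\frac12+\frac{b\log_2j}j$, for $j\ge3$ so large that $p_j\ge\frac32$, and let $E$ be the $\ell^2$-sum of the spaces $\ell^{p_j}_{2^j}$. This is a UMD space. For $1\le p\le2$, the constant $\ty_n(\ell^p_N)$ is comparable to $(n\wedge N)^{1/p-1/2}$, with absolute constants. For large $k$, therefore, $\ty_{2^k}(E)$ is comparable to $\sup_jj^{\,b(k\wedge j)/j}=k^b$. Thus $E$ never has type $2$, and it satisfies \eqref{O} if and only if $b\le\frac12-\eta$. In particular, It\^o's theorem holds in $E$ exactly when $b\le\frac12$.
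\end{example}

\begin{example}[The heat equation in $L^q$]
Let $\mathcal O\subseteq\R^d$ be open, let $1<q<\infty$, and let $A$ be the Dirichlet Laplacian on $E=L^q(\mathcal O)$. Consider
\[du=(\Delta u+f(u))\,dt+\sum_{n\ge1}b_n(u)\,dW_n,\qquad u(0)=u_0\in L^q(\mathcal O).\]
Here the $W_n$ are independent Brownian motions, and $f,b_n:\R\to\R$ are Lipschitz functions vanishing at zero with $\sum_n\operatorname{Lip}(b_n)^2<\infty$. The hypotheses of Theorem \ref{thm:A}, with $\eta=0$, are verified in \cite[Section 10]{NVW08}. Hence $u-Su_0$ has paths in $B^{1/2-\delta}_{\psi,\infty}(0,1;E_\delta)$ for all $0\le\delta<\frac12$. This includes the range $1<q<2$, where $L^q$ is not $2$-smooth.
\end{example}

\end{document}
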